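\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\Mean}{\mathsf{M}}

\begin{document}

\title[Squirals and carries]{Squirals and carries:\ A short route
  \\[2mm] to singular continuous diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Baake and Grimm proved that the balanced squiral tiling has purely
  singular continuous diffraction, as does every primitive, bijective,
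  binary block substitution of trivial height on $\ZZ^{d}$. We derive
  singularity and continuity together from one limit relation for the
  autocorrelation, which holds because long carries are rare. For the
  squiral, the only calculation needed is that one coefficient equals
  $-\frac{1}{3}$. In general, the argument also lists the
  substitutions with pure point diffraction. The dynamical spectrum
  of the squiral is recovered as well.
\end{abstract}

\maketitle

\section{Introduction}

A singular continuous measure is defined by the absence of two things,
atoms and an absolutely continuous part. For the diffraction of a
substitution system, these are usually excluded by two unrelated
arguments. The model is Kakutani's treatment \cite{Kak} of the
Thue--Morse sequence. Baake and Grimm \cite{BG} carried it over to the
squiral tiling of \cite[Fig.~10.1.4]{GS}, and then to bijective block
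substitutions on two letters in any dimension. For the squiral, they
exclude atoms by Wiener's criterion, via a quadratic estimate built on
nine recursions for the autocorrelation. Singularity rests on the fact
that each part of the Lebesgue decomposition inherits these
recursions, and that their solution is unique up to a factor. In the
general case, they deduce continuity from Frank's spectral theory
\cite{Fra}.

Other approaches are available. Bartlett \cite{Bar} proves singularity
for aperiodic, bijective, commutative substitutions on $\ZZ^{d}$ by
extending the theory of Queff\'{e}lec \cite{Q}, while Baake,
G\"{a}hler and Ma\~{n}ibo \cite{BGM} use Lyapunov exponents. The
shortest route known to us identifies the measure as a Riesz product,
derives functional equations for it, passes them to the absolutely
continuous part, and shows that this part must vanish; see
\cite[Prop.~3.4]{BS} for $d=1$. Atoms then need their own argument,
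for instance through periodic orbits of the expanding map, as in
\cite[Sec.~3]{BCEG}.

Here, we replace all these steps by the relation
\begin{equation}\label{eq:limit}
   \lim_{n\to\infty} \eta (Q^{n} m + k) \, = \, \eta(m)\, \eta(k) ,
\end{equation}
where $\eta$ denotes the autocorrelation coefficients and $Q$ the
expansion matrix. It can be read off from the supertiles, along with
the existence of $\eta$. Given \eqref{eq:limit} and $m\ne 0$, an atom
forces $\lvert \eta(m)\rvert = 1$, and an absolutely continuous part
forces $\eta(m)=0$. A single coefficient of intermediate modulus thus
settles the spectral type. No Riesz product, functional equation,
purity law or ergodic theorem is needed, and neither is Wiener's
criterion.

The ingredients have a history. Eq.~\eqref{eq:limit} is the Fourier
form of strong mixing under $x\mapsto Qx$, which is familiar for
$g$-measures and Riesz products \cite{Kea,Q}, and the rarity of
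carries is also used in \cite{Bar}. Constant weak limits of characters
are a classic tool of harmonic analysis \cite{HMP}; compare \cite{Kam}
for a related argument with sums of digits. From \cite{BG}, we take
the idea of using two opposite corners of the block, and the factor
map of Section~\ref{sec:dyn}. What we contribute is the shortcut from
the supertiles to the spectral type.

Theorems~\ref{thm:squiral}--\ref{thm:gen} and
Corollary~\ref{cor:height} are numbered like their counterparts in
\cite{BG}. Section~\ref{sec:dyn}, on the dynamical spectrum, is not
needed for the diffraction results of Sections~\ref{sec:diff}
and~\ref{sec:gen}.

\section{Squirals and block substitutions}

General notation costs nothing extra, so we use it from the start. Fix
integers $K_{1},\ldots,K_{d}\ge 2$, and put
\[
   Q = \mathrm{diag} (K_{1},\ldots,K_{d}), \qquad
   q = \det Q , \qquad
   D_{n} = \{ b\in\ZZ^{d} \mid 0\le b_{i} < K_{i}^{n}
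           \text{ for all } i \} .
\]
A primitive, bijective block substitution $\varrho$ on the alphabet
$\{\pm 1\}$ is given by a non-constant array
$\kappa \colon D_{1} \to \{\pm 1\}$, via
$\pm 1 \mapsto \pm\kappa$. Its powers act on configurations
$v\in\{\pm 1\}^{\ZZ^{d}}$ by
\begin{equation}\label{eq:super}
   (\varrho^{n} v)_{Q^{n} a + b} \, = \, v_{a}\, \kappa_{n} (b)
   \qquad (a\in\ZZ^{d},\ b\in D_{n}),
\end{equation}
where $\kappa_{1}=\kappa$ and
$\kappa_{n+1}(Qa+b) = \kappa_{n}(a)\, \kappa(b)$ for $a\in D_{n}$ and
$b\in D_{1}$. The arrays $\pm\kappa_{n}$ are the \emph{supertiles} of
level $n$. The squiral, in the block form for which the results of
\cite{BG} are formulated, is the case
\begin{equation}\label{eq:squiral}
   d=2, \qquad K_{1}=K_{2}=3, \qquad
   \kappa \, = \, \begin{pmatrix}
     - & + & - \\ + & + & + \\ - & + & - \end{pmatrix}.
\end{equation}

Write $(S^{t}w)_{z} = w_{z+t}$ for the shift. The \emph{hull} $\XX$ is
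the orbit closure of a legal fixed point of some power of $\varrho$,
where legal means that each finite patch occurs in a supertile. It is
convenient to work with the set $\WW$ of all configurations that, for
every $n$, have the form $S^{t}\varrho^{n}v$ with some $t\in D_{n}$
and some $v$. In other words, they can be cut into a grid of
supertiles at every level. The set $\WW$ is closed, and it is mapped
into itself by the shifts and by $\varrho$. It contains each fixed
point of each power of $\varrho$, and hence contains $\XX$.

\section{Autocorrelation and carries}

For a bounded function $f$ on $\ZZ^{d}$, let $\Mean_{z}\, f(z)$ denote
the limit, if it exists, of its averages over boxes whose side lengths
all tend to infinity. The autocorrelation of the balanced Dirac comb
$\omega = \sum_{z} w_{z}\,\delta_{z}$ is
$\gamma = \sum_{k} \eta(k)\, \delta_{k}$, with
\[
   \eta(k) \, = \, \Mean_{z}\, w_{z}\, w_{z+k} .
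\]
Given $n\ge 1$ and $k\in\ZZ^{d}$, each $b\in D_{n}$ determines a
\emph{carry} $s(b)\in\ZZ^{d}$ and a remainder $r(b)\in D_{n}$ through
$b+k = Q^{n} s(b) + r(b)$.

\begin{lemma}\label{lem:carry}
  The coefficients\/ $\eta(k)$ exist and are the same for all\/
  $w\in\WW$. For all\/ $m,k\in\ZZ^{d}$, they satisfy
\begin{equation}\label{eq:carry}
   \eta (Q^{n} m + k) \, = \, q^{-n} \sum_{b\in D_{n}}
   \kappa_{n}(b)\, \kappa_{n} \bigl(r(b)\bigr)\,
   \eta \bigl(m + s(b)\bigr)
\end{equation}
  and the limit relation \eqref{eq:limit}.
\end{lemma}

\begin{proof}
  Fix $k$. The proportion $\varepsilon_{n}$ of $b\in D_{n}$ with
  $s(b)\ne 0$ is at most $\sum_{i} \lvert k_{i}\rvert / K_{i}^{n}$, so
  it tends to $0$. Put
\begin{equation}\label{eq:cn}
   c_{n}(k) \, = \, q^{-n} \sum_{b,\, b+k \,\in\, D_{n}}
   \kappa_{n}(b)\, \kappa_{n}(b+k) .
\end{equation}
  Cut $w\in\WW$ into supertiles of level $n$. When $z$ and $z+k$ lie
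  in the same supertile, its sign cancels from $w_{z} w_{z+k}$. Hence
  all accumulation points of the box averages of $w_{z} w_{z+k}$, for
  all $w\in\WW$, lie within $\varepsilon_{n}$ of $c_{n}(k)$. As $n$ is
  arbitrary, they all equal one number $\eta(k)$, and
  $c_{n}(k) \to \eta(k)$.

  Now take $v\in\WW$ and $w=\varrho^{n}v \in \WW$. For $z=Q^{n}a+b$,
  Eq.~\eqref{eq:super} gives
\[
   w_{z}\, w_{z+Q^{n}m+k} \, = \,
   \kappa_{n}(b)\, \kappa_{n}\bigl(r(b)\bigr)\;
   v_{a}\, v_{a+m+s(b)} .
\]
  Averaging over $a$ and $b$ yields Eq.~\eqref{eq:carry}. There, the
  terms with $s(b)=0$ contribute $c_{n}(k)\, \eta(m)$, and the others
  at most $\varepsilon_{n}$ in modulus. This proves
  Eq.~\eqref{eq:limit}.
\end{proof}

For $n=1$, Eq.~\eqref{eq:carry} is the recursion of \cite{BG}.

Put $\chi_{k}(x) = \ee^{2\pi\ii kx}$ for
$x\in\TT^{d}=\RR^{d}/\ZZ^{d}$, where $kx$ is the scalar product. As an
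autocorrelation, $\eta$ is positive definite, and $\eta(0)=1$. The
Herglotz--Bochner theorem \cite{Rud} provides a unique probability
measure $\mu$ on $\TT^{d}$ with $\eta(k) = \int \chi_{k} \dd\mu$. By
Poisson summation, the diffraction measure is its periodic extension,
$\widehat{\gamma} = \mu * \delta_{\ZZ^{d}}$. So $\widehat{\gamma}$ is
positive and translation bounded, and has the spectral type of $\mu$.

\section{Diffraction of the squiral}\label{sec:diff}

By Eq.~\eqref{eq:limit}, the characters $\chi_{Q^{n}m}$ converge
weakly to the constant $\eta(m)$ in $L^{2}(\mu)$. It remains to test
this on two sets.

\begin{lemma}\label{lem:test}
  Let\/ $m\in\ZZ^{d}$.
\begin{enumerate}
\item If\/ $x$ is an atom of\/ $\mu$, then\/
  $\eta(m) = \lim_{n\to\infty} \chi_{Q^{n}m}(x)$, and so\/
  $\lvert \eta(m)\rvert = 1$.
\item If\/ $\mu$ is not singular and\/ $m\ne 0$, then\/ $\eta(m)=0$.
\end{enumerate}
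\end{lemma}

\begin{proof}
  Eq.~\eqref{eq:limit} states that
\[
   \int \chi_{Q^{n}m}\; g \dd\mu \;\longrightarrow\;
   \eta(m) \int g \dd\mu
\]
  for $g=\chi_{k}$. Trigonometric polynomials are dense in
  $L^{1}(\mu)$, and both sides are bounded by $\lVert g\rVert_{1}$, so
  this holds for all $g\in L^{1}(\mu)$. The choice $g=1_{\{x\}}$ gives
  (1). For (2), take $g=1_{A}$, where $\mu|_{A}$ is the absolutely
  continuous part of $\mu$, so that $\mu(A)>0$. Since
  $\lvert Q^{n}m\rvert \to\infty$, the left-hand side tends to $0$ by
  the Riemann--Lebesgue lemma.
\end{proof}

\begin{theorem}\label{thm:squiral}
  The balanced Dirac combs of all elements of the squiral hull share
  one autocorrelation and one diffraction measure. The latter is
  positive, translation bounded and purely singular continuous.
\end{theorem}

\begin{proof}
  Only the spectral type remains to be determined. Use
  Eq.~\eqref{eq:carry} with $n=1$, $m=0$ and $k=e_{1}=(1,0)$. The six
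  products of horizontal neighbours in the array \eqref{eq:squiral}
  sum to $-2$. Each of the three remaining terms has carry $e_{1}$ and
  pairs the two ends of a row, which are equal. Thus
\[
   9\, \eta(e_{1}) \, = \, -2 + 3\, \eta(e_{1}) ,
\]
  and $\eta(e_{1}) = -\frac{1}{3}$. By Lemma~\ref{lem:test}, $\mu$ has
  no atoms and is singular.
\end{proof}

\begin{remark}
  The Riesz product of \cite{BG} is a by-product. Let
  $\vartheta = q^{-1} \lvert \sum_{b} \kappa(b) \chi_{b} \rvert^{2}$.
  The numbers $c_{n}(k)$ are the Fourier coefficients of the
  probability density
\[
   q^{-n}\, \Bigl\lvert \sum_{b\in D_{n}} \kappa_{n}(b)\,
   \chi_{b}(x) \Bigr\rvert^{2} \, = \,
   \prod_{\ell=0}^{n-1} \vartheta (Q^{\ell}x) .
\]
  Since $c_{n}(k)\to\eta(k)$, the corresponding measures converge
  weakly to $\mu$.
\end{remark}

\section{Dynamical spectrum and a pure point factor}\label{sec:dyn}

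We stay with the squiral. In this section only, we use the standard
fact that the hull of a primitive block substitution consists of all
legal configurations, is minimal, and carries a unique invariant
probability measure $\nu$; see \cite{Sol,Fra}. In particular,
$w\mapsto -w$ preserves $\XX$ and $\nu$. As for the Thue--Morse system
\cite{Q}, this splits $L^{2}(\XX,\nu) = H_{+} \oplus H_{-}$ into even
and odd functions. Moreover,
\begin{equation}\label{eq:cells}
   \XX \, = \bigcup_{t\in D_{n}} S^{t} \varrho^{n} \XX ,
\end{equation}
because the union is a non-empty, closed, shift invariant subset of
$\XX$.

Following \cite{BG}, put
$(\psi w)_{z} = w_{z}\, w_{z+e_{1}} w_{z+e_{2}} w_{z+e_{1}+e_{2}}$
with $e_{2}=(0,1)$, and consider the factor $\YY=\psi\XX$. From
Eqs.~\eqref{eq:super} and \eqref{eq:squiral}, one reads off
\begin{equation}\label{eq:factor}
   (\psi\varrho v)_{3a+b} \, = \, \begin{cases}
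     -1, & b\in\{0,1\}^{2}, \\
     (\psi v)_{a}, & b=(2,2), \\
     1, & \text{for the other four } b\in D_{1}. \end{cases}
\end{equation}
By iteration, for any $w\in\XX$ and any $N$, the configuration
$\psi w$ is $3^{N}\ZZ^{2}$-periodic outside one coset of
$3^{N}\ZZ^{2}$. Hence the amplitudes
\[
   A_{n}(w) \, = \, \Mean_{z}\, (\psi w)_{z}\,
   \ee^{-2\pi\ii z_{1}/3^{n}} \qquad (n\ge 0)
\]
exist, and $A_{n}(S^{t}w) = \ee^{2\pi\ii t_{1}/3^{n}} A_{n}(w)$. We
evaluate them by splitting the mean modulo $3$. First,
Eq.~\eqref{eq:factor} gives $A_{0}(\varrho v) = A_{0}(v)/9$. As
$A_{0}$ is bounded, Eq.~\eqref{eq:cells} implies $A_{0}=0$ on $\XX$.
With $\xi=\ee^{-2\pi\ii/3}$, we then get
\[
   A_{1}(\varrho v) \, = \, \frac{-1-\xi+2\xi^{2}}{9}
   \, = \, \frac{\xi^{2}}{3}
   \qquad\text{and}\qquad
   A_{n}(\varrho v) \, = \,
   \frac{\ee^{-4\pi\ii/3^{n}}}{9}\, A_{n-1}(v) \quad (n\ge 2) .
\]
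For $n\ge 1$, the function $A_{n}$ is therefore a non-zero constant on
$\varrho^{n}\XX$. By symmetry, the same is true of its analogue for
the second coordinate.

Consequently, if $w\in S^{t}\varrho^{n}\XX$, then $\psi w$ determines
$t$ modulo $3^{n}$. So Eq.~\eqref{eq:cells} is a partition into
closed cells, each of measure $9^{-n}$. Let
$G = \ZZ[\frac{1}{3}]^{2}/\ZZ^{2} \subset \TT^{2}$. For $x\in G$ with
$3^{n}x=0$, the formula $\phi_{x}(S^{t}\varrho^{n}v) = \chi_{t}(x)$
defines a unimodular eigenfunction with eigenvalue $x$, meaning
$\phi_{x}\circ S^{k} = \chi_{k}(x)\, \phi_{x}$. It depends on $\psi w$
only, and is thus even. These $9^{n}$ functions span all functions
that are constant on the cells.

An even function of finitely many coordinates is constant on each cell
for which these coordinates lie in a single supertile of level $n$.
The other cells have total measure $\mathcal{O}(3^{-n})$. Since such
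functions are dense in $H_{+}$, the $\phi_{x}$ with $x\in G$ span
$H_{+}$, and $\psi$ identifies $H_{+}$ with $L^{2}(\YY)$. In
particular, the spectral measure of $w\mapsto (\psi w)_{0}$ is pure
point and concentrated on $G$. Its periodic extension is the
diffraction measure of $\YY$. By the mean ergodic theorem, $A_{n}$ is
the projection of $w\mapsto (\psi w)_{0}$ to the eigenspace for
$(3^{-n},0)$. There are thus Bragg peaks at all points $(3^{-n},0)$
and $(0,3^{-n})$ with $n\ge 1$, and these points generate
$\ZZ[\frac{1}{3}]^{2}$.

Finally, multiplication by the coordinate $w_{0}$ maps $H_{+}$
isometrically onto $H_{-}$, so the functions $w_{0}\,\phi_{x}$ span
$H_{-}$. Lemma~\ref{lem:carry} gives
$\int w_{0} w_{k} \dd\nu = \eta(k)$. The spectral measure of
$w_{0}\,\phi_{x}$ therefore has the coefficients
$\chi_{k}(x)\,\eta(k)$, and equals $\delta_{x} * \mu$. Together with
Theorem~\ref{thm:squiral}, this proves the following.

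\begin{theorem}\label{thm:dyn}
  The dynamical spectrum of the squiral is pure point on\/ $H_{+}$,
  with eigenvalues\/ $\ZZ[\frac{1}{3}]\times\ZZ[\frac{1}{3}]$ modulo\/
  $\ZZ^{2}$, and purely singular continuous on\/ $H_{-}$. The first
  part is the spectrum of the factor\/ $\YY$, whose diffraction is
  pure point, with Bragg peaks that generate the eigenvalue group. The
  second part is generated by\/ $\mu$ and its translates by
  eigenvalues. \qed
\end{theorem}

\section{The general binary case}\label{sec:gen}

Lemmas~\ref{lem:carry} and \ref{lem:test} hold for any $d$ and any
$\kappa$, so only the calculation of $\eta(e_{1})$ has to be replaced.
Call $\varrho$ \emph{alternating} if there is a non-zero
$p\in\{0,1\}^{d}$ such that
\[
   \kappa(b) \, = \, \kappa(0)\, (-1)^{pb} \ \text{ for all }
   b\in D_{1}, \quad\text{and}\quad
   K_{i} \text{ is odd whenever } p_{i}=1 .
\]
In this case, $p\,(Qa) \equiv pa \bmod 2$, and induction gives
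$\kappa_{n}(b) = \kappa_{n}(0)\, (-1)^{pb}$ for all $n$.

\begin{theorem}\label{thm:gen}
  Let\/ $\varrho$ be a primitive, bijective, binary block substitution
  on\/ $\ZZ^{d}$ with all\/ $K_{i}\ge 2$. Then, the measure\/ $\mu$,
  which is common to all fixed points and all elements of the hull, is
  singular. It is the point measure\/ $\delta_{p/2}$ if\/ $\varrho$ is
  alternating, and purely singular continuous otherwise.
\end{theorem}

\begin{proof}
  If $\mu$ is not singular, $\eta$ vanishes off the origin by
  Lemma~\ref{lem:test}. Use Eq.~\eqref{eq:carry} with $n=1$, $m=0$ and
  the corner $k=(K_{1}-1,\ldots,K_{d}-1)$. Only $b=0$ has zero carry,
  which gives the contradiction
  $0=\eta(k) = \kappa(0)\,\kappa(k)/q$.

  Suppose that $\mu$ has an atom $x$. By Lemma~\ref{lem:test}, $\eta$
  is the pointwise limit of the characters $m\mapsto\chi_{Q^{n}m}(x)$
  of $\ZZ^{d}$, hence itself a character. As it is real,
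  $\eta(m) = (-1)^{pm}$ for some $p\in\{0,1\}^{d}$, and
  $\mu=\delta_{p/2}$. This already shows that $\mu$ is pure point or
  purely singular continuous.

  To see that an atom makes $\varrho$ alternating, return to
  Eq.~\eqref{eq:carry} with $n=1$. For $k=0$, it reads
  $\eta(Qm)=\eta(m)$, so $K_{i}$ is odd whenever $p_{i}=1$. For $m=0$
  and $k\in D_{1}$, it expresses the sign $\eta(k)$ as an average of
  $q$ signs, which must all agree. The term $b=0$ gives
  $\kappa(0)\,\kappa(k) = (-1)^{pk}$, and $p\ne 0$ because $\kappa$ is
  not constant.

  Conversely, if $\varrho$ is alternating, Eq.~\eqref{eq:cn} gives
  $c_{n}(k)\to (-1)^{pk}$, so $\mu=\delta_{p/2}$.
\end{proof}

To connect this with the notion of height \cite{Fra}, let $L$ be the
lattice generated by all differences $z-z'$ with $w_{z}=w_{z'}$, where
$w\in\XX$. The \emph{height lattice} is the smallest lattice $\Gamma$
with $L\subseteq\Gamma\subseteq\ZZ^{d}$ that is coprime to $Q\ZZ^{d}$,
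that is, $\Gamma + Q\ZZ^{d} = \ZZ^{d}$; compare
\cite[Def.~20]{BLM}. The height is \emph{trivial} if $\Gamma=\ZZ^{d}$.

For an alternating substitution, the only legal configurations are
$w_{z}=\pm(-1)^{pz}$, so $L = \{ z \mid pz \text{ is even}\}$ has
index $2$. Moreover, $Qz\in L$ holds precisely when $z\in L$. This
implies $L+Q\ZZ^{d}=\ZZ^{d}$, and also $L\cap Q\ZZ^{d} = QL$, which
covers the variant of the definition in \cite{Cab}. The height lattice
is thus $L\ne\ZZ^{d}$, and we obtain the remaining claim.

\begin{coro}\label{cor:height}
  For a substitution as in Theorem~$\ref{thm:gen}$, trivial height
  implies that the balanced Dirac comb has purely singular continuous
  diffraction. \qed
\end{coro}

\begin{remark}
  The parity condition matters. The $3\times 2$ chequerboard
  $\kappa(b)=(-1)^{b_{1}+b_{2}}$ appears in \cite{BG} as an example
  with non-trivial height and singular continuous diffraction. It is
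  not alternating, because $K_{2}$ is even, so Theorem~\ref{thm:gen}
  accounts for this example as well.
\end{remark}

\end{document}
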